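\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ga}{\gamma}

\title{Instantons and taut foliations of logarithmic depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li proved that a taut balanced sutured manifold with vanishing second homology carries a taut foliation of depth at most $2^{k+6}$ whenever its sutured instanton Floer homology has dimension less than $2^{k+1}$. We give a simpler proof, which also lowers the bound to $2k$. The product regions of a hierarchy are carried along in the induction and are allowed to be non-compact, so that no well-groomed surfaces are needed. The bound $2k$ confirms a conjecture of Juh\'asz on sutured Floer homology and a conjecture of Kronheimer and Mrowka on $SU(2)$ representations of knot groups.
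\end{abstract}

\section{Introduction}
\subsection{Statement of results}

In \cite{Gabai}, Gabai showed that a taut sutured manifold can be cut down to a product by finitely many sutured manifold decompositions. Running such a hierarchy backwards, he obtained foliations. For the balanced sutured manifolds of Juh\'asz \cite{J06}, his result reads as follows.

\begin{thm}[Gabai \cite{Gabai}]
Every taut balanced sutured manifold carries a taut foliation of finite depth.
\end{thm}

Floer homology controls the length of a hierarchy. If $H_2(M)=0$ and the sutured Floer homology $SFH(M,\ga)$ has rank less than $2^{k+1}$, then $2k$ decompositions suffice, by Juh\'asz \cite{J10}. Ghosh and Li \cite{GL} proved the same for the sutured instanton Floer homology $SHI(M,\ga)$ of Kronheimer and Mrowka \cite{KM}. These hierarchies need not be of the kind that Gabai's construction accepts, and the corresponding bounds for foliations were left as conjectures.

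\begin{conj}[Juh\'asz \cite{J10}]\label{conj:J}
A taut balanced sutured manifold $(M,\ga)$ with $H_2(M)=0$ and $\dim_{\Z_2}SFH(M,\ga;\Z_2)<2^{k+1}$ has a taut foliation of depth at most $2k$.
\end{conj}

\begin{conj}[Kronheimer and Mrowka \cite{KM}]\label{conj:KM}
Let $K\subset S^3$ be a knot. Assume that the irreducible $SU(2)$ representations of its group that send a fixed meridian to $\mathbf{i}$ are non-degenerate and fall into fewer than $2^{k+1}$ conjugacy classes. Then the exterior of $K$ has a taut foliation of depth at most $2k$ that is transverse to the boundary.
\end{conj}

The closest earlier work is that of Li \cite{Li}, who proved both statements, and their analogue for $SHI$, with $2^{k+6}$ in place of $2k$. We know of no other proof of his bound. The following theorem contains his, since $2k<2^{k+6}$.

\begin{thm}\label{thm:main}
Let $(M,\ga)$ be a taut balanced sutured manifold and $k\geq0$ an integer. If $H_2(M)=0$ and
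$$\dim_{\C}SHI(M,\ga)<2^{k+1},$$
then $(M,\ga)$ has a taut foliation of depth at most $2k$.
\end{thm}

\begin{cor}\label{cor:conj}
Conjectures \ref{conj:J} and \ref{conj:KM} are true.
\end{cor}

\subsection{Strategy of the proof}

The hierarchies of \cite{J10,GL} alternate two steps. One cuts along product annuli to reach a reduced manifold $G$, and then cuts $G$ along a surface that halves the Floer homology. The first step is the obstacle, because Gabai's gluing construction requires well-groomed surfaces. In \cite{Li} the annuli are modified and removed one at a time. Their number is estimated by Floer homology, and the halving surface is then extended to a well-groomed surface whose effect on Floer homology has to be computed again.

We keep the product region in place. The induction treats all manifolds $M=G\cup(F\times I)$ with $H_2(M)=0$ at once, where the surface $F$ may be non-compact, and it measures only the Floer homology of $G$. There are two ingredients.

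First, any surface in $G$ whose dual class extends to $M$ can be spun around the horizontal boundary of $M$. The complement of the spun surface is a manifold of the same form, and the depth changes by at most one (Lemma \ref{lem:spin}).

Second, the obstructions to extending a class of $H^1(G)$ over $M$ are linear equations, one for each compact component of $F$ whose whole boundary is glued to $G$. Since $H_2(M)=0$, there are at most $b_1(G)$ equations. Spinning a single annulus removes one of them (Lemma \ref{lem:cap}), and then some non-zero class extends. Each halving therefore costs at most two units of depth.

Spinning is Gabai's idea \cite[Section 4]{Gabai}; we prove the version we need in full. Splitting a sutured manifold into a reduced part and a product part is also classical; see \cite{Gabai,AZ}. The outline of the induction is that of \cite{J10,GL,Li}. Extending the halving surface across the product region, after opening that region along annuli, comes from \cite{Li}. What we add is the use of non-compact product regions in the inductive statement, and the count showing that one annulus is enough.

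\section{Preliminaries}

We follow the terminology of \cite[Section 2]{J10} and \cite{GL}. Homology has integer coefficients, and $I=[-1,1]$. We often write $G$ for a sutured manifold $(G,\delta)$. Its boundary is the union of the annuli $A(\delta)=\delta\times I$ and of $R(G)=R_+(G)\cup R_-(G)$. It is \emph{reduced} if every incompressible product annulus is parallel to a component of $A(\delta)$, and \emph{horizontally prime} if every horizontal surface is parallel to $R_+(G)$ or to $R_-(G)$.

As usual, no boundary circle of a decomposing surface $S$ bounds a disk in $R(G)$, and no component of $S$ is a disk with boundary in $R(G)$. It follows that $S$ is incompressible whenever $G\stackrel{S}{\leadsto}G'$ and $G'$ is taut. Indeed, the boundary of a compressing disk would bound a disk in $R(G')$, and an innermost circle of $\partial S$ in that disk would violate the convention.

Foliations are transversely oriented and of codimension one. Like the finite depth foliations of \cite{Gabai}, they are of class $C^0$.

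\begin{defn}[Gabai \cite{Gabai}]
A foliation of a balanced sutured manifold $(M,\ga)$ is \emph{taut} if the following hold. The components of $R(M)$ are leaves, co-oriented outward on $R_+(M)$ and inward on $R_-(M)$. The foliation is transverse to $A(\ga)$ and has no Reeb components there. Every leaf meets a closed transversal or a properly embedded transverse arc.
\end{defn}

\begin{defn}
In a foliated $3$-manifold, compact or not, a leaf $L$ has \emph{depth $0$} if $\overline L=L$. It has \emph{depth at most $j+1$} if $\overline L\setminus L$ consists of leaves of depth at most $j$. The foliation has \emph{depth at most $d$} if all its leaves do.
\end{defn}

On a compact manifold the leaves of depth $0$ are the compact leaves, so this is the depth of \cite{Gabai}.

Write $r(G)=\dim_{\C}SHI(G,\delta)$. We need only the following facts, which underlie the bound on the length of hierarchies in \cite{GL}.

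\begin{prop}[Kronheimer and Mrowka \cite{KM}, Ghosh and Li \cite{GL}]\label{prop:floer}
Let $G$ be a taut balanced sutured manifold with $H_2(G)=0$.
\begin{enumerate}
\item[(1)] We have $r(G)\geq1$, and $r(G)\geq2$ unless $G$ is a product.
\item[(2)] A horizontal surface cuts $G$ into two taut balanced sutured manifolds $G_1$ and $G_2$ with $r(G_1)\,r(G_2)\leq r(G)$.
\item[(3)] Some finite union of disjoint incompressible product annuli decomposes $G$ into a reduced taut balanced sutured manifold. The union $G_0$ of its non-product components satisfies $r(G_0)\leq r(G)$.
\item[(4)] Assume that $G$ is connected, reduced, horizontally prime and not a product. For every non-zero $\alpha\in H_2(G,\partial G)$ there is a decomposition $G\stackrel{S}{\leadsto}G'$ with $[S]=\pm\alpha$ such that $G'$ is taut and balanced and $r(G')\leq\frac12r(G)$.
\end{enumerate}
\end{prop}

For (1), see \cite[Section 7]{KM} and the case $k=0$ of \cite[Theorem 1.2]{GL}. For (2), see \cite[Sections 6 and 7]{KM}. The annuli in (3) are constructed in \cite[Section 2]{J10}, and the inequality is the instanton version of \cite[Proposition 8.10]{J08}; see \cite[Proposition 6.7 and Section 7]{KM} and \cite[Section 5]{GL}. Part (4) is \cite[Proposition 5.8]{GL}, whose further hypothesis, that there are no essential product disks, holds by \cite[Lemma 2.13]{J10}.

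\begin{rem}\label{rem:SFH}
The same four statements hold for $r(G)=\operatorname{rk}SFH(G,\delta;\Z)$. This is the setting in which Juh\'asz first proved them \cite{J08}, \cite[Sections 6 and 7]{J10}.
\end{rem}

We now introduce the objects of the induction.

\begin{defn}
Let $(G,\delta)$ be a balanced sutured manifold. Let $F$ be an oriented surface, possibly non-compact and disconnected, with some of its boundary circles identified with $\delta$ by an orientation-reversing homeomorphism. Set
$$M=G\cup_{\delta\times I}(F\times I),\qquad R_\pm(M)=R_\pm(G)\cup(F\times\{\pm1\}).$$
We call $M$ an \emph{extension} of $G$ if $H_2(M)=0$ and every component of $G$ is $\pi_1$-injective in $M$. The arcs $\{x\}\times I$ are its \emph{fibers}. A \emph{cap} is a compact component of $F$ whose boundary lies in $\delta$.

A foliation of $M$ is \emph{adapted} if the components of $R(M)=R_+(M)\cup R_-(M)$ are leaves, the fibers are positively transverse to it, and no leaf is a closed surface. Let $D(M)$ be the least depth of an adapted foliation, or $\infty$ if there is none of finite depth.
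\end{defn}

Since $G$ is balanced, every component of $M$ and of $R(M)$ meets a fiber. Since $H_2(M)=0$, a closed oriented surface in $M$ has intersection number zero with each fiber. Hence \emph{neither $F$ nor $R(M)$ has a closed component}. Also $H_3(M,G)=H_3(F,\delta)=0$, so $H_2(G)=0$.

\begin{lem}\label{lem:count}
Let $M$ be an extension of $G$ with $p$ caps. Then $p\leq b_1(G)$. If $p<b_1(G)$, then some non-zero class in $H^1(G)$ extends to $M$.
\end{lem}

\begin{proof}
By excision, $H_2(M,G)=H_2(F,\delta)\cong\Z^p$ and $H^2(M,G)=H^2(F,\delta)\cong\Z^p$. The two claims follow from the exact sequences
$$0=H_2(M)\to H_2(M,G)\to H_1(G)\quad\text{and}\quad H^1(M)\to H^1(G)\to H^2(M,G).\qedhere$$
\end{proof}

\section{Constructing taut foliations of small depth}

\begin{lem}\label{lem:spin}
Let $M$ be an extension of $G$, and let $G\stackrel{S}{\leadsto}G'$ be a decomposition with $G'$ taut and balanced. We allow $S=\emptyset$. If the class in $H^1(G)$ dual to $S$ extends to $M$, then there is an extension $N$ of $G'$ with
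$$D(M)\leq D(N)+1.$$
\end{lem}

\begin{proof}
{\bf Step 1: the spun surface.} Put $R_\pm=R_\pm(G)\cup_\delta F$. Shrink $G$ by pushing $R_+(G)$ and $R_-(G)$ inward until they meet along $\delta\times\{0\}$. Then $M$ is the union of this copy of $G$ and two collars,
$$M=G\ \cup\ \big(R_+\times[0,\infty]\big)\ \cup\ \big(R_-\times[-\infty,0]\big).$$
The collars meet along $F\times\{0\}$, we have $R_\pm(M)=R_\pm\times\{\pm\infty\}$, and the fibers are the lines over the points of $F$. Let $t$ be the collar coordinate, extended by $0$ on $G$. It is real-valued on $M^\circ=M\setminus R(M)$.

We may take $\partial S$ transverse to $\delta$, since pushing circles of $\partial S$ from $A(\delta)$ into $R_+(G)$ does not change $G'$. Let $\phi:G\to\R/\Z$ equal $\frac12$ outside a product neighborhood of $S$ and increase by one across that neighborhood, with $\phi^{-1}(0)=S$. By hypothesis $\phi$ extends over $F$. Choose any such extension, and make $\phi$ constant along the collar lines. Define
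$$\theta=\phi+t:M^\circ\to\R/\Z,\qquad \Sigma=\theta^{-1}(0).$$
Then $\Sigma\cap G=S$, and in the collars $\Sigma$ is locally the union of the graphs $t=n-\phi$, $n\in\Z$. So $\Sigma$ is a properly embedded co-oriented surface in $M^\circ$. Let $N$ be $M^\circ$ cut open along $\Sigma$. On $N$ the map $\theta$ lifts to $[0,1]$, and the two copies of $\Sigma$ are $R_-(N)=\{\theta=0\}$ and $R_+(N)=\{\theta=1\}$.

{\bf Step 2: the shape of $N$.} The surface $\Sigma$ cuts the lines over $F$, and the rays over $R_\pm(G)$, into segments. All of them have length one, except possibly the first segment of each ray. The segments of length one form a product $F'\times I$, where $F'$ is the surface of their midpoints:
\begin{equation}\label{eq:F}
F'=\theta^{-1}(\tfrac12)\cap\Big(F\times\R\ \cup\ R_+(G)\times[\tfrac12,\infty)\ \cup\ R_-(G)\times(-\infty,-\tfrac12]\Big).
\end{equation}
To describe the rest of $N$, cut $G$ along $S$, so that $\phi$ takes values in $[0,1]$. Then attach the regions $0\leq t\leq1-\phi$ over $R_+(G)$ and $-\phi\leq t\leq0$ over $R_-(G)$. These regions are collars, so attaching them does not change the homeomorphism type. The boundary of the resulting piece has three parts:
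\begin{itemize}
\item in $R_+(N)$, the surface $R_+(G)$ cut along $\partial S$, together with the copy of $S$ where $\phi=1$;
\item in $R_-(N)$, the surface $R_-(G)$ cut along $\partial S$, together with the copy of $S$ where $\phi=0$;
\item in $F'\times I$, the unit segments over $\delta$, over $\partial S\cap R_+(G)$ on the side $\phi=0$, and over $\partial S\cap R_-(G)$ on the side $\phi=1$.
\end{itemize}
By the definition of a sutured manifold decomposition, this piece is $(G',\delta')$ and the third part is $A(\delta')$. Thus $N=G'\cup_{\delta'\times I}(F'\times I)$.

{\bf Step 3: $N$ is an extension.} Since $S$ is incompressible, the components of $G'$ are $\pi_1$-injective in $G$, and hence in $M$. The map $G'\to M$ factors through $N$, so they are $\pi_1$-injective in $N$.

Suppose that $\Sigma$ has closed components. Each of them bounds a compact region in $M$, because $H_2(M)=0$. An innermost such region is a component of $N$ whose boundary lies entirely in $R_+(N)$ or entirely in $R_-(N)$. This is impossible: $G'$ is balanced, so every component of $N$ contains a fiber. Hence $H_2(\Sigma)=0$, and the Mayer--Vietoris sequence $H_2(\Sigma)\to H_2(N)\to H_2(M^\circ)$ gives $H_2(N)=0$.

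{\bf Step 4: the foliation.} Let $q:N\to M^\circ$ be the map gluing $R_+(N)$ to $R_-(N)$. An adapted foliation of $N$ descends to a foliation of $M^\circ$. Add the components of $R(M)$ as leaves. Over a small closed disk $\Delta\subset R_\pm$ and for large $|t|$, the region between consecutive sheets of $\Sigma$ is a copy of $\Delta\times I$ in $F'\times I$, so it is foliated by graphs over $\Delta$. These graphs are trapped between the sheets and therefore tend uniformly to $\Delta\times\{\pm\infty\}$. This gives foliation charts along $R(M)$, so we have a foliation of $M$. It is adapted, because each line over $F$ is a union of fibers of $N$, and each leaf is a copy of a leaf of $N$ or a component of $R(M)$.

Finally, $q$ is a closed map onto $M^\circ$. So for each leaf $L$ of $N$,
$$\overline{q(L)}\setminus q(L)\ \subset\ q(\overline L\setminus L)\cup R(M).$$
The components of $R(M)$ have depth $0$. By induction on $j$, if $L$ has depth at most $j$, then $q(L)$ has depth at most $j+1$.
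\end{proof}

\begin{lem}\label{lem:cap}
Let $G$ be connected, taut, balanced and not a product. If $M$ is an extension of $G$ with $p\geq1$ caps, then there is an extension $N$ of $G$ with $p-1$ caps and $D(M)\leq D(N)+1$.
\end{lem}

\begin{proof}
Let $C$ be a cap. It is not a disk. Otherwise the suture $\partial C$ would be null-homotopic in $M$, and hence in $G$. As $G$ is taut, the two adjacent components of $R(G)$ would be disks, and $G$ would be a product ball.

So we can choose a circle $c$ in the interior of $C$ that is either non-separating in $C$, or parallel to one of at least two boundary circles of $C$. Since $G$ is connected, in both cases some loop in the interior of $M$ crosses $c\times I$ exactly once.

Regard $c$ as a curve in each of the surfaces $R_+$ and $R_-$ of the previous proof. It cannot bound a compact subsurface in both, since these subsurfaces and $c\times I$ would form a closed surface crossing the loop once. Nor can it bound on both sides in one of them, since $R_\pm$ has no closed component. We may therefore co-orient $c$ so that
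\begin{equation}\label{eq:side}
\parbox{0.8\textwidth}{$c$ bounds no compact subsurface of $R_+$ on its negative side, and no compact subsurface of $R_-$ on its positive side.}
\end{equation}

Apply the construction of Lemma \ref{lem:spin} with $S=\emptyset$, taking $\phi$ to increase by one across $c$ and to equal $\frac12$ away from $c$. We obtain an extension $N=G\cup(F'\times I)$ with $D(M)\leq D(N)+1$. By (\ref{eq:F}), the surface $F'$ has one layer for each $n\in\Z$. Layer $n$ is $R_+$, $F$ or $R_-$ cut along $c$, according as $n>0$, $n=0$ or $n<0$. Crossing $c$ toward its negative side leads from layer $n$ to layer $n+1$.

Let $E$ be the component of the union of the positive layers that is attached to layer $0$. If $c$ is non-separating in $R_+$, then $E$ meets all positive layers and is non-compact. Otherwise $E$ is the part of $R_+$ on the negative side of $c$. By (\ref{eq:side}) it is then non-compact or has boundary other than $c$, and that boundary is not glued to $G$. In both cases $E$ does not lie in a cap. The same holds for the negative layers.

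Every component of $C$ cut along $c$ is attached to one of these two surfaces, so it does not lie in a cap of $F'$. The other components of $F$ reappear unchanged in layer $0$. Every cap of $F'$ meets $\delta$, and hence meets layer $0$. So $F'$ has exactly $p-1$ caps.
\end{proof}

\begin{prop}\label{prop:ind}
Let $G$ be a taut balanced sutured manifold with $r(G)<2^{k+1}$, where $k\geq0$. Then $D(M)\leq2k$ for every extension $M$ of $G$.
\end{prop}

\begin{proof}
We use induction on $k$. Recall that $H_2(G)=0$. If $G$ is a product or is empty, then $M$ is a product compatibly with its fibers, and the product foliation gives $D(M)=0$. By Proposition \ref{prop:floer}(1), this settles the case $k=0$.

Let $k\geq1$, and take $G_0$ from Proposition \ref{prop:floer}(3). Add to $F\times I$ the product components and neighborhoods of the annuli. As the annuli are incompressible, this exhibits $M$ as an extension of $G_0$. The old fibers are still fibers, so a foliation adapted to the new structure is adapted to the old one. We may thus assume that $G$ is non-empty, reduced, and without product components.

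{\bf Case 1}: $G$ is disconnected or is not horizontally prime. Then some horizontal surface $H$ cuts $G$ into two non-products $G_1$ and $G_2$. (If $G$ is disconnected, push in $R_+$ of one component and $R_-$ of the others.) By Proposition \ref{prop:floer}(1) and (2), $r(G_i)<2^k$.

Arrange that $\partial H=\delta\times\{0\}$. The surface $H\cup(F\times\{0\})$ cuts $M$ into two pieces $M_1$ and $M_2$, where $M_i$ is the union of $G_i$ and one half of $F\times I$. Each component of this surface meets a fiber exactly once, so none is closed. By Mayer--Vietoris, $H_2(M_i)=0$. As $H$ is incompressible, $M_i$ is an extension of $G_i$. By induction both pieces have adapted foliations of depth at most $2k-2$, and their union is such a foliation of $M$.

{\bf Case 2}: $G$ is connected and horizontally prime. A taut sutured ball is a product, so $\partial G$ contains no sphere and $b_1(G)\geq1$. By Lemma \ref{lem:count}, $M$ has at most $b_1(G)$ caps. Applying Lemma \ref{lem:cap} if equality holds, we get an extension $M_1$ of $G$ with fewer than $b_1(G)$ caps and with $D(M)\leq D(M_1)+1$.

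By Lemma \ref{lem:count}, some non-zero $\alpha\in H^1(G)\cong H_2(G,\partial G)$ extends to $M_1$. Proposition \ref{prop:floer}(4) gives a decomposition $G\stackrel{S}{\leadsto}G'$ with $[S]=\pm\alpha$, where $G'$ is taut and balanced and $r(G')<2^k$. Lemma \ref{lem:spin} gives an extension $N$ of $G'$ with $D(M_1)\leq D(N)+1$. By induction,
$$D(M)\leq D(N)+2\leq2(k-1)+2=2k.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Taking $F=\ga\times[0,1]$ exhibits $M$ as an extension of itself. By Proposition \ref{prop:ind}, it has an adapted foliation of depth at most $2k$. This foliation is transverse to the fibers of $A(\ga)=\ga\times I$, so it has no Reeb components there.

Since the depth is finite, the closure of any leaf $L$ contains a compact leaf. That leaf is not a closed surface, so it meets $A(\ga)$. By transversality $L$ meets the same component of $A(\ga)$, and hence every fiber of that component. These fibers are transverse arcs from $R_-(M)$ to $R_+(M)$, so the foliation is taut.
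\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:conj}]
Floer homology entered only through Proposition \ref{prop:floer}. By Remark \ref{rem:SFH}, Theorem \ref{thm:main} therefore holds with the rank of $SFH(M,\ga;\Z)$ in place of $\dim_\C SHI(M,\ga)$. This rank is at most $\dim_{\Z_2}SFH(M,\ga;\Z_2)$, which proves Conjecture \ref{conj:J}.

For Conjecture \ref{conj:KM} we argue as in \cite{Li}. The exterior of the unknot is fibered by disks, so assume that $K$ has genus $g\geq1$. Let $n<2^{k+1}$ be the number of conjugacy classes. By \cite[Corollary 4.2]{KMA}, the instanton knot homology satisfies $\dim KHI(K)\leq2n+1$. Let $(M,\ga)$ be the sutured complement of a minimal genus Seifert surface. It is taut and balanced, and $H_2(M)=0$ by Alexander duality. The summands $KHI(K,g)$ and $KHI(K,-g)$ are both isomorphic to $SHI(M,\ga)$ \cite[Section 7]{KM}. Hence $\dim SHI(M,\ga)\leq n$.

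Take the foliation of $M$ constructed above, and glue $R_+(M)$ to $R_-(M)$. The result is a foliation of the knot exterior of depth at most $2k$, transverse to the boundary. A fiber of $A(\ga)$ closes up to a transverse meridian that meets every leaf, so the foliation is taut.
\end{proof}

\end{document}
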